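\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}

\title[Uniqueness of generalized Markov numbers]{Uniqueness of $k$-generalized Markov numbers up to doubly exponential height for almost all $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Generalized Markov number, uniqueness conjecture, auxiliary polynomial}
\subjclass[2020]{11D25, 11D45, 11J06}

\begin{document}
\begin{abstract}
Gyoda and Maruyama conjectured that, for every integer $k\geq0$, a positive integer solution to $x^2+y^2+z^2+k(yz+zx+xy)=(3+3k)xyz$ is determined up to order by its largest entry. The case $k=0$ is the conjecture of Frobenius. We prove that at most $(\log K)^C(\log\log X)^5$ integers $k\leq K$ admit any counterexample below $X$, where $C$ is an absolute constant. In particular, for almost all $k$ the conjecture holds without exception up to $\exp\exp(k^{1/5-\varepsilon})$. The proof rests on a counting theorem for small values of $b_0\log k+\sum b_ju_j(k)$ which is uniform in the bounded holomorphic functions $u_j$. We also prove uniqueness at all heights for large classes of non-integral $k$, and show that it fails for a dense set of real $k\geq2$.
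\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}
\subsection{Background}
For an integer $k\geq0$, the \emph{$k$-generalized Markov equation} of Gyoda and Matsushita \cite{GMat} is
\[x^2+y^2+z^2+k(yz+zx+xy)=(3+3k)xyz.\]
Following Gyoda, Maruyama and Sato \cite{GMS}, we call its positive integer solutions \emph{$k$-GM triples} and their entries \emph{$k$-GM numbers}. The central open problem about them is the following.

\begin{conjecture}[{\cite[Conjecture 1.8]{GMar}}]\label{conj}
Two $k$-GM triples with the same largest entry coincide up to order.
\end{conjecture}

For $k=0$ this goes back to Frobenius \cite{Fro} in 1913; see \cite{Aig} for its history. We say that the conjecture \emph{fails at $m$} if $m$ is the largest entry of two $k$-GM triples which are not permutations of each other. Unordered $k$-GM triples correspond bijectively to irreducible fractions $t\in[0,1]$, and the largest entry of the triple attached to $t$ is denoted by $m_{k,t}$ \cite[Section 7.1]{GMS}. Thus the conjecture says that $t\mapsto m_{k,t}$ is injective.

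Gyoda and Maruyama \cite{GMar} proved that it does not fail at a prime, at twice a prime, or, under conditions on $k$, at a prime power. In \cite{GMar,GMS} the numbers $m_{k,t}$ are realized as entries of pairwise distinct matrices in $SL(2,\ZZ)$. Banaian \cite{Ban} proved the analogues of Aigner's monotonicity conjectures. Banaian and Huang \cite{BH} determined the lines in the $(p,q)$-plane along which $m_{k,p/q}$ is monotone, and observed that the range of the remaining slopes shrinks as $k\to\infty$. Gyoda \cite{Gyo} reformulated the conjecture as an identity for an infinite series. For $k=0$, Tan and Zhang \cite{TZ} report a computer verification up to $10^{500000}$.

\subsection{Uniqueness for almost all $k$}
We ask how many of the equations can have even one counterexample below a given height. Our main result is the following.

\begin{theorem}[Corollary \ref{cor:main}]\label{intro:main}
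There is an absolute constant $C$ such that the following statements hold:
\begin{itemize}
\item[(1)] for $K\geq3$ and $X\geq16$, the number of integers $k\in[0,K]$ for which Conjecture \ref{conj} fails at some $m\leq X$ is at most
\[(\log K)^C(\log\log X)^5,\]
\item[(2)] for $0<\varepsilon<1/5$, all but $O_\varepsilon(K^{1-4\varepsilon})$ integers $k\in[0,K]$ have the property that Conjecture \ref{conj} holds at every $m\leq\exp\exp(k^{1/5-\varepsilon})$.
\end{itemize}
\end{theorem}

For comparison, $m_{k,t}-m_{k,t'}$ is a polynomial in $k$, and counting the roots of these polynomials gives the bound $O((\log X)^5)$ in (1). The theorem gains an exponential over this. It is deduced from a stronger statement, which separates the numbers.

\begin{theorem}[Theorem \ref{thm:gap}]
Let $K,Q\geq3$. For all but at most $(\log K)^C(\log Q)^5$ integers $k\in[0,K]$, we have
\[|\log m_{k,t}-\log m_{k,t'}|>Q^{-(\log K)^C}\]
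for all distinct $t,t'\in[0,1]$ with denominators at most $Q$.
\end{theorem}

These results do not settle Conjecture \ref{conj} for any single integer $k$, and they say nothing about $k=0$. The constant $C$ is effective but large, and we have not tried to optimize it.

\subsection{Linear forms with a logarithmic term}
On a thin Farey cone, the logarithm of $(3k+3)m_{k,p/q}$ is exponentially close to a linear function of $(p,q)$. For Markov numbers this idea comes from Zagier \cite{Zag} and McShane and Rivin \cite{MR}; see also \cite{Gas,DLN}. It turns a coincidence $m_{k,t}=m_{k,t'}$ into a very small linear form in the logarithms of four polynomials in $k$. The degrees of these polynomials are comparable to the exponent of the error, so Baker's theory gives no contradiction. Instead we count the parameters at which such a form can be small.

\begin{theorem}[Theorem \ref{thm:count}]\label{intro:count}
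For $n\geq1$ there is $c>0$ with the following property. Let $K$ be large in terms of $n$, let $H\geq1$, and put $N=H(\log K)^c$. Let $u_1,\dots,u_n$ be holomorphic and bounded by $e^H$ on $\{|x|>20\}$. Then at most $N$ integers $k\in[K,9K/8]$ satisfy
\[|b_0\log k+b_1u_1(k)+\dots+b_nu_n(k)|\leq e^{-N}\]
for some integers $b_j$, depending on $k$, with $|b_j|\leq e^H$ and $b_0\neq0$.
\end{theorem}

This belongs to the circle of ideas of Bombieri and Pila \cite{BP} and Pila and Wilkie \cite{PW}. The closest results are the polylogarithmic bounds of Binyamini, Novikov and Zak \cite{BN,BNZ}, and Habegger's count of rational points near a definable set \cite{Hab}, which also constructs auxiliary polynomials by a pigeonhole argument. Those bounds depend on a definable family or on the complexity of the functions. Here the complexity is as large as the number of points to be counted, so we need a bound that is independent of it. Our only source of transcendence is that $\log x$ has monodromy around $\infty$, while the $u_j$ have none.

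\subsection{Non-integral $k$}
Since $m_{k,t}$ is a polynomial in $k$, it makes sense for real $k$. To ensure $b_0\neq0$ above, we prove a product formula for the eigenvalues of $k$-generalized Cohn matrices (Theorem \ref{thm:product}). It is an analogue of an identity of Hines \cite{Hin} for the once-punctured torus. The formula also has the following consequences.

\begin{theorem}[Theorem \ref{thm:mono}, Corollary \ref{cor:real}]
The following statements hold:
\begin{itemize}
\item[(1)] for $t\neq t'$, the equality $m_{k,t}=m_{k,t'}$ holds for at most one real $k\geq2$,
\item[(2)] for real $k\geq2$, the map $t\mapsto m_{k,t}$ is injective if $k$ is transcendental, if $k$ is algebraic with another real conjugate in $[2,\infty)$, or if $k$ is rational with a prime factor $\geq5$ in its denominator,
\item[(3)] the set of $k$ for which this map is not injective is dense in $[2,\infty)$.
\end{itemize}
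\end{theorem}

Statement (3) is in the spirit of the density theorem of McShane and Parlier \cite{MP}. It shows that inequalities valid for all large real $k$ cannot by themselves prove Conjecture \ref{conj}.

\section{Fraction labeling and generalized Markov polynomials}
In this section, we regard $k$-GM numbers as polynomials and estimate them. A \emph{label} is an irreducible fraction $t=p/q\in[0,1]$. We identify it with the vector $(p,q)$, and sums of labels are always sums of vectors. We put $|t|=p+q$ and call it the \emph{size} of $t$. We set $\langle(p,q),(p',q')\rangle=qp'-pq'$, so that $\langle t,t'\rangle>0$ exactly when $t<t'$. Two labels $r,s$ are \emph{neighbors} if $\langle r,s\rangle=\pm1$.

We use the following standard properties of Farey fractions.
\begin{itemize}
\item Each label in $(0,1)$ is the sum of a unique pair of neighbors, its \emph{parents}.
\item The labels between neighbors $r,s$ are the vectors $ar+bs$ with coprime $a,b\geq0$.
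\item Neighbors have different sizes. If $r,s$ are neighbors with $|r|<|s|$, then $r$ and $s-r$ are the parents of $s$, unless $s=1/1$, in which case $s-r=(1,0)$.
\item For $h\geq2$, consecutive members $r,s$ of the set of labels of size at most $h$ are neighbors and satisfy $|r|+|s|>h$.
\end{itemize}

We define $y_t\in\ZZ[x]$ by $y_{0/1}=y_{1/0}=3x+3$, $y_{1/1}=(3x+3)(x+2)$ and
\begin{equation}\label{eq:sum}
y_{s+r}+y_{s-r}=y_ry_s-x(y_r+y_s)
\end{equation}
for neighbors with $|r|<|s|$. This is the Vieta jumping multiplied by $3x+3$, so
\[y_t(k)=(3k+3)m_{k,t}\]
for all integers $k\geq0$ (see \cite[Sections 2 and 7.1]{GMS}). For real $k\geq 2$ we take this equality as the definition of $m_{k,t}$. The multiplicative form of the Vieta jumping,
\begin{equation}\label{eq:prod}
y_{s+r}y_{s-r}=y_r^2+xy_ry_s+y_s^2,
\end{equation}
holds at all non-negative integers, and hence identically.

\begin{lemma}\label{lem:growth}
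Let $x$ be a complex number with $|x|\geq20$, or a real number with $x\geq2$. The following statements hold:
\begin{itemize}
\item[(1)] $|y_t|\geq2|x|^{|t|}$ for every label $t$,
\item[(2)] for neighbors with $|r|<|s|$, we have $|y_{r+s}|>\max\{|y_r|,|y_s|\}$ and
\[\left|\frac{y_{r+s}}{y_ry_s}-1\right|\leq\frac{|x|+1}{|y_r|}+\frac{|x|}{|y_s|}\leq\frac12.\]
\end{itemize}
\end{lemma}

\begin{proof}
Statement (1) is clear for $0/1$ and $1/1$. We prove (2), together with (1) for $t=r+s$, by induction on $|r+s|$. We have $|y_{s-r}|\leq|y_s|$, directly if $s=1/1$ and by induction otherwise. So \eqref{eq:sum} gives the first displayed inequality.

Next, $(|x|+1)/|y_r|\leq3/8$ holds directly for $r=0/1$, and by (1) for $|r|\geq2$. Similarly, $|x|/|y_s|\leq1/8$ holds directly for $s=1/1$, and by (1) for $|s|\geq3$. This gives the second inequality. Hence $|y_{r+s}|\geq|y_r||y_s|/2$. Since $|y_r|,|y_s|\geq4$, the remaining assertions follow.
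\end{proof}

\begin{corollary}\label{cor:holo}
For each label $t$ there is a holomorphic function $u_t$ on $\{|x|>20\}$ such that $|u_t|\leq3|t|$ and
\[\log y_t(k)=|t|\log k+u_t(k)\quad\text{for real }k>20.\]
\end{corollary}

\begin{proof}
Using the principal logarithm, we set
\[u_{0/1}=\log3+\log(1+1/x),\qquad u_{1/1}=u_{0/1}+\log(1+2/x),\]
and $u_{r+s}=u_r+u_s+\log(y_{r+s}/(y_ry_s))$ for neighbors $r,s$. By Lemma \ref{lem:growth}, the last logarithm is holomorphic and bounded by $\log2<1$. Induction gives $|u_t|\leq3|t|-1$.
\end{proof}

\section{Linearization of $k$-GM numbers}
In this section, $k\geq2$ is a real number, and $y_t$ means $y_t(k)$. We put $\ell(t)=\log y_t$ and $\tau_t=y_t-k$. For integral $k$, $\tau_t$ is the trace of the $k$-generalized Cohn matrices labeled with $t$ in \cite{GMS}. We define $\lambda_t>1$ and $w_t$ by
\[\lambda_t+\lambda_t^{-1}=\tau_t,\qquad w_t=\log\frac{(\tau_t+k)^2(\tau_t+k^2-2)}{(\tau_t-2)^2(\tau_t+2)}.\]
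We abbreviate the subscripts $0/1$ and $1/1$ to $0$ and $1$.

Lemma \ref{lem:growth} gives $y_t\geq3k+3$, and hence $\tau_t-2\geq y_t/2\geq k^{|t|}$. From
\[e^{w_t}=\Bigl(1+\frac{k+2}{\tau_t-2}\Bigr)^2\Bigl(1+\frac{k^2-4}{\tau_t+2}\Bigr)\]
we obtain
\begin{equation}\label{eq:w}
e^{w_t}\leq k^2,\qquad0<w_t\leq(k^2+2k)k^{-|t|}.
\end{equation}
Since $\tau_1=3k^2+8k+6$, a direct calculation gives
\begin{equation}\label{eq:w1}
e^{w_1}=\frac{36(k+1)^4}{(3k+2)^2(3k^2+8k+8)},\qquad
\frac{dw_1}{dk}=\frac{12k}{(k+1)(3k+2)(3k^2+8k+8)}.
\end{equation}
In particular, $w_1\geq\log(81/64)>0.23$.

\subsection{Linear forms attached to a label}
Below, the sign $+$ refers to the right side of a label $r<1$, and the sign $-$ to the left side of a label $r>0$.

\begin{proposition}\label{prop:fan}
There are linear forms $\varphi_r^\pm$ on $\RR^2$ with $\varphi_r^\pm(r)=\log\lambda_r$ for which the following statements hold:
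\begin{itemize}
\item[(1)] if $s$ is a neighbor of $r$ on the side $\pm$ with $|s|>|r|$, and $t\neq r$ is a label in the closed interval between $r$ and $s$, then
\[|\ell(t)-\varphi_r^\pm(t)|\leq6|t|k^{1-|s|},\]
\item[(2)] $\varphi_r^+-\varphi_r^-=w_r\langle r,\cdot\,\rangle$ for $0<r<1$,
\item[(3)] $2\varphi_1^-(p,q)=(p+q)\log\lambda_1+(q-p)w_1$.
\end{itemize}
\end{proposition}

\begin{proof}
We fix $r$ and a side, and write $\lambda=\lambda_r$. The neighbors of $r$ on this side with size larger than $|r|$ form a progression $s_n=s_0+nr$ $(n\geq0)$. We put $Y_n=y_{s_0+nr}$ for $n\geq-1$. By \eqref{eq:sum},
\[Y_{n+1}+Y_{n-1}=\tau_rY_n-ky_r\]
for $n\geq0$, and we extend $Y_n$ to all $n\in\ZZ$ by this recurrence. Then
\[Y_n=F+z\lambda^n+z'\lambda^{-n},\qquad F=\frac{ky_r}{\tau_r-2}\leq2k,\]
for some real $z,z'$. This expression gives
\[Y_1Y_{-1}-Y_0^2=zz'(\tau_r^2-4)+ky_r(Y_0-F).\]
By \eqref{eq:prod}, the left-hand side equals $ky_rY_0+y_r^2$. It follows that $zz'=e^{w_r}$.

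Since $Y_n>0$ for $n\geq0$, both $z$ and $z'$ are positive. The inequality $Y_0>Y_{-1}$ gives $z>z'$, so $z'\leq k$ by \eqref{eq:w}. Therefore $0<Y_n-z\lambda^n\leq3k\leq Y_n/2$ for $n\geq0$. We define $\varphi_r^\pm$ by $\varphi_r^\pm(r)=\log\lambda$ and $\varphi_r^\pm(s_0)=\log z$. Then
\begin{equation}\label{eq:fan}
|\ell(s_n)-\varphi_r^\pm(s_n)|\leq6k/Y_n\leq3k^{1-|s_n|}\qquad(n\geq0).
\end{equation}

First, we prove (1). We can write $t=as_n+bs_{n+1}$ with $a,b\geq0$ and $|s_n|\geq|s|$. Any two neighbors $r',s'$ between $s_n$ and $s_{n+1}$ have sizes at least $|s|$, so Lemma \ref{lem:growth} gives $|\ell(r'+s')-\ell(r')-\ell(s')|\leq3k^{1-|s|}$. By induction on $a+b$,
\[|\ell(t)-a\ell(s_n)-b\ell(s_{n+1})|\leq3(a+b-1)k^{1-|s|}.\]
Now (1) follows from \eqref{eq:fan} and $a+b\leq|t|$.

Second, we prove (2). Let $\alpha<\beta$ be the parents of $r$, and take the sequence $Y_n$ of the right side. Then $Y_{-1}=y_\beta$. Applying \eqref{eq:sum} to $r$ and its neighbors $\beta,\alpha,\alpha+r,\dots$ in turn, we find $Y_{-2-n}=y_{\alpha+nr}$ for $n\geq0$. Hence $\varphi_r^-(\alpha)=\log(z'\lambda^2)$, and so $\varphi_r^-(\beta)=-\log(z'\lambda)$. On the other hand, $\varphi_r^+(\beta)=\log(z/\lambda)$. Thus $\varphi_r^+-\varphi_r^-$ takes the value $w_r$ at $\beta$ and vanishes at $r$, as required.

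Finally, let $r=1/1$. Then $Y_{-1}=y_{0/1}=y_{1/0}=Y_{-2}$, which gives $z=\lambda^3z'$. Hence $2\varphi_1^-(0,1)=2\log(z/\lambda)=\log\lambda+w_1$, and (3) follows.
\end{proof}

\begin{corollary}\label{cor:linear}
For each integer $h\geq2$ there is a set $\mathcal P_h$ of at most $2h^2$ pairs of labels of size at most $2h$ with the following property. Every label $t$ can be written as $t=as+bs'$, with $(s,s')\in\mathcal P_h$ and integers $|a|,|b|\leq|t|$, in such a way that
\[|\ell(t)-a\ell(s)-b\ell(s')|\leq21h|t|k^{1-h/2}\quad\text{for all }k\geq2.\]
\end{corollary}

\begin{proof}
There are at most $h^2$ labels of size at most $h$. For such a label $t$ we use the pair $(t,t)$ with $(a,b)=(1,0)$. Any other label $t$ lies strictly between two consecutive ones $r,s$, which we name so that $|r|<|s|$. Then $|s|>h/2$, and $t=ir+js$ with $1\leq i,j\leq|t|$. We take $s'=r+s$ and $(a,b)=(j-i,i)$, and apply Proposition \ref{prop:fan} (1) to $t$, $s$ and $s'$.
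\end{proof}

\subsection{Product formula}
The following theorem expresses $\lambda_t$ as an infinite product. We state it in logarithmic form. The series converge absolutely by \eqref{eq:w}.

\begin{theorem}\label{thm:product}
For every label $t<1$ we have
\begin{equation}\label{eq:forms}
\varphi_t^+=\varphi_1^-+\sum_{t<r<1}w_r\langle\,\cdot,r\rangle,
\end{equation}
where $r$ runs over labels. Consequently, for every label $t=p/q$,
\begin{equation}\label{eq:product}
\log\lambda_t=\frac{p+q}2\log\lambda_1+\frac{q-p}2w_1+\sum_{t<r<1}\langle t,r\rangle w_r.
\end{equation}
\end{theorem}

\begin{proof}
Let $h$ be large, and let $t=r_0<\dots<r_n=1$ be the labels in $[t,1]$ of size at most $h$. By Proposition \ref{prop:fan} (2),
\[\varphi_t^+-\varphi_1^-=\sum_{0<i<n}w_{r_i}\langle\,\cdot,r_i\rangle+\sum_{0\leq i<n}(\varphi_{r_i}^+-\varphi_{r_{i+1}}^-).\]
We write $\{r_i,r_{i+1}\}=\{r,s\}$ with $|r|<|s|$. By Proposition \ref{prop:fan} (1), applied to the pairs $(r,s)$ and $(s,r+s)$, both $\varphi_{r_i}^+$ and $\varphi_{r_{i+1}}^-$ differ from $\ell$ by at most $18hk^{1-h/2}$ at $r+s$ and at $r+2s$. These two vectors form a basis of $\ZZ^2$ with entries at most $3h$. So the coefficients of $\varphi_{r_i}^+-\varphi_{r_{i+1}}^-$ are $O(h^2k^{1-h/2})$. Since $n\leq h^2$, the second sum tends to $0$ as $h\to\infty$. This proves \eqref{eq:forms}. Evaluating it at $t$ gives \eqref{eq:product}, which is trivial for $t=1$.
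\end{proof}

\begin{example}
For $k=2$ and $t=1/2$ we have $\tau_t=223$ and $\log\lambda_t\approx5.40715$. The first two terms of \eqref{eq:product} add up to about $5.40602$, and the labels $2/3$ and $3/4$ contribute about $0.00106$ and $0.00006$.
\end{example}

The next corollary is a quantitative form, for real $k\geq2$, of the fixed sum theorem of Banaian \cite{Ban}.

\begin{corollary}\label{cor:sum}
If $t<t'$ and $|t|=|t'|$, then $\ell(t)-\ell(t')>1/8$.
\end{corollary}

\begin{proof}
We have $t'=t+j(1,-1)$ with $j\geq1$, and $\langle t,r\rangle-\langle t',r\rangle=j|r|>0$ for every label $r$. Hence \eqref{eq:product} gives $\log\lambda_t-\log\lambda_{t'}\geq w_1>0.23$. Clearly $\ell(t)>\log\lambda_t$. Since $t'\neq0/1$, we have $\lambda_{t'}\geq\tau_1-1=(k+1)(3k+5)$, and so
\[\ell(t')-\log\lambda_{t'}\leq(k+1)/\lambda_{t'}\leq1/11.\]
As $0.23-1/11>1/8$, the assertion follows.
\end{proof}

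\section{Linear forms with a logarithmic term}
In this section, we prove Theorem \ref{intro:count} in the following form. The argument and its notation are independent of the previous sections.

\begin{theorem}\label{thm:count}
Let $n\geq1$ and $c=9(n+1)(2n^2+3n+1)$. Let $K$ be sufficiently large in terms of $n$ alone, let $H\geq1$, and put $N=H(\log K)^c$. Let $u_1,\dots,u_n$ be holomorphic functions on $\{|x|>20\}$ with $|u_j|\leq e^H$. Let $\mathcal K$ be the set of integers $k\in[K,9K/8]$ for which there are integers $b_0\neq0,b_1,\dots,b_n$ with $|b_j|\leq e^H$ and
\[|b_0\log k+b_1u_1(k)+\dots+b_nu_n(k)|\leq e^{-N}.\]
Then $\#\mathcal K\leq N$.
\end{theorem}

\subsection{Relations and free monomials}
We put
\[L=\log K,\qquad d=\lceil L^{2n+3}\rceil,\qquad D_0=2^{n+1}d,\qquad P=L^{2n^2+3n+1},\]
so that $N=HP^{9(n+1)}$. We use freely that $L$ and $P$ are large. A \emph{monomial} will mean a monomial of degree at most $D_0$ in the variables $Z=(Z_1,\dots,Z_n)$. There are at most $(2D_0)^n\leq P$ of them, and $L,D_0\leq P$. We fix a total order on the monomials which refines the order by degree.

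For each $k\in\mathcal K$ we fix one choice of the $b_j$, and set $z(k)=(b_1/b_0,\dots,b_n/b_0)$.

\begin{definition}
Let $A\geq1$. A \emph{relation of weight $A$} is a non-zero $\Phi\in\ZZ[x,Z]$, of degree at most $A$ in $x$ and at most $D_0$ in $Z$, with coefficients of absolute value at most $e^A$, such that $\Phi(k,z(k))=0$ for all $k\in\mathcal K$. Its \emph{leading monomial} is the largest monomial whose coefficient in $\ZZ[x]$ is non-zero. A monomial is \emph{$A$-free} if it is not the leading monomial of a relation of weight $A$. We denote by $\rho(A,D)$ the number of $A$-free monomials of degree at most $D$.
\end{definition}

Our aim is to show that the monomial $1$ is not $N$-free. The key is the following proposition.

\begin{proposition}\label{prop:step}
If $H\leq A\leq NP^{-9}$ and $D$ is an integer with $1\leq D\leq D_0$, then
\[\rho(AP^9,D)\leq L^2\bigl(\rho(A,D)-\rho(A,D-1)\bigr).\]
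\end{proposition}

\subsection{Elimination}
We fix $A$ and $D$ as in Proposition \ref{prop:step}. Let $\mathcal F$ be the set of $A$-free monomials of degree exactly $D$, and let $\mathcal U$ be the set of all other monomials of degree at most $D$. We introduce a variable $\sigma$, which will stand for $\log x$. For $\mu\in\mathcal U$ we define $E_\mu$ as follows:
\begin{itemize}
\item if $\deg\mu<D$, then $E_\mu=\mu\cdot(\sigma+u_1(x)Z_1+\dots+u_n(x)Z_n)$,
\item if $\deg\mu=D$, then $E_\mu$ is a relation of weight $A$ with leading monomial $\mu$.
\end{itemize}
For $k\in\mathcal K$, at the point $(\sigma,x,Z)=(\log k,k,z(k))$ we have
\begin{equation}\label{eq:values}
|\nu|\leq e^{AP}\quad\text{for every monomial }\nu,\qquad|E_\mu|\leq e^{AP-N}\quad\text{for }\mu\in\mathcal U.
\end{equation}

We write $E_\mu=\sum_{\nu\in\mathcal U\cup\mathcal F}e_{\mu\nu}(\sigma,x)\nu$ and set $\Delta(\sigma,x)=\det(e_{\mu\nu})_{\mu,\nu\in\mathcal U}$. For every monomial $\mu$ of degree at most $D$ there is an identity
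\begin{equation}\label{eq:cramer}
\Delta\mu=\sum_{\nu\in\mathcal F}\Delta_{\mu\nu}\,\nu+\sum_{\nu\in\mathcal U}\Delta_{\mu\nu}E_\nu,
\end{equation}
in which each $\Delta_{\mu\nu}(\sigma,x)$ is zero or, up to sign, a minor of the matrix $(e_{\mu\nu})$. This is trivial for $\mu\in\mathcal F$, and it is Cramer's rule for $\mu\in\mathcal U$. For $|x|>20$, each entry of the matrix is bounded by $2|x|^{2A}(1+|\sigma|)$. Hence
\begin{equation}\label{eq:minor}
|\Delta|,\ |\Delta_{\mu\nu}|\leq\bigl(2P|x|^{2A}(1+|\sigma|)\bigr)^P.
\end{equation}

The next lemma is the only place where the monodromy of the logarithm is used.

\begin{lemma}\label{lem:small}
At most $5AP^4$ integers $k\in[K,9K/8]$ satisfy $|\Delta(\log k,k)|\leq e^{-AP^6}$.
\end{lemma}

\begin{proof}
Let $m\leq P-1$ be the number of monomials of degree less than $D$. The variable $\sigma$ occurs only in the corresponding $m$ diagonal entries, and these are equal to $\sigma$. So $\Delta$ is a polynomial of degree $m$ in $\sigma$, whose leading coefficient $g(x)$ is the determinant of the block indexed by the monomials of degree $D$ in $\mathcal U$. This block is triangular, and its diagonal entries are non-zero elements of $\ZZ[x]$. Thus $g\in\ZZ[x]\setminus\{0\}$, with $g=1$ if the block is empty.

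By Cauchy's estimate there is $\sigma_0$ with $\operatorname{Re}\sigma_0=L$ and $0\leq\operatorname{Im}\sigma_0<2\pi$ such that $x_0=e^{\sigma_0}$ satisfies $|g(x_0)|\geq1$. Taking the $m$-th difference, we get
\[\sum_{j=0}^m(-1)^{m-j}\binom mj\Delta(\sigma_0+2\pi ij,x_0)=m!\,(2\pi i)^mg(x_0).\]
Therefore some $\sigma_*=\sigma_0+2\pi ij$ satisfies $|\Delta(\sigma_*,e^{\sigma_*})|\geq1$. Note that $0\leq\operatorname{Im}\sigma_*\leq2\pi P$.

On the half-plane $\operatorname{Re}\sigma>3$ we consider the holomorphic function
\[G(\sigma)=\Delta(\sigma,e^\sigma)\,e^{-2AP\sigma}(1+\sigma)^{-P}.\]
By \eqref{eq:minor} and the choice of $\sigma_*$, we have
\begin{equation}\label{eq:G}
|G|\leq(4P)^P\leq e^{P^2},\qquad|G(\sigma_*)|\geq e^{-2APL}(9P)^{-P}\geq e^{-3AP^2}.
\end{equation}

Suppose that $J=\lceil5AP^4\rceil$ distinct integers $k_1,\dots,k_J$ satisfy the inequality in the statement. We put $\sigma_j=\log k_j$ and $\beta_j(\sigma)=(\sigma-\sigma_j)/(\sigma+\sigma_j-6)$. Each $\beta_j$ maps the half-plane conformally onto the unit disk. We have $|\beta_l(\sigma_j)|\geq K^{-2}$ for $l\neq j$, and
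\[1-|\beta_j(\sigma_*)|^2=\frac{4(\sigma_j-3)(L-3)}{|\sigma_*+\sigma_j-6|^2}\geq\frac{4(L-3)^2}{81P^2}\geq\frac2{P^2}.\]
Thus $|\beta_j(\sigma_*)|\leq e^{-1/P^2}$. The function
\[I(\sigma)=\sum_{j=1}^JG(\sigma_j)\prod_{l\neq j}\frac{\beta_l(\sigma)}{\beta_l(\sigma_j)}\]
is bounded on the half-plane by $JK^{2J}e^{-AP^6}\leq e^{-AP^5}$, and $G-I$ vanishes at $\sigma_1,\dots,\sigma_J$. The Schwarz lemma gives $|G-I|\leq\sup|G-I|\cdot\prod_j|\beta_j|$. Hence
\[|G(\sigma_*)|\leq2e^{-AP^5}+e^{P^2-J/P^2}\leq2e^{-AP^5}+e^{-4AP^2}.\]
This contradicts \eqref{eq:G}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:step}]
Put $f=\#\mathcal F=\rho(A,D)-\rho(A,D-1)$. Let $\mathcal M$ be any set of more than $L^2f$ monomials of degree at most $D$. It suffices to construct a relation of weight $AP^9$ which involves only monomials in $\mathcal M$, because then $\mathcal M$ cannot consist of $AP^9$-free monomials.

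Let $T=\lceil AP^7\rceil$. We consider polynomials $\Psi=\sum_{\mu\in\mathcal M}\psi_\mu(x)\mu$, where each $\psi_\mu\in\ZZ[x]$ has degree less than $T$ and coefficients of absolute value at most $K^T$. For $\nu\in\mathcal F\cup\mathcal U$ we set
\[R_\nu(x)=\sum_{\mu\in\mathcal M}\psi_\mu(x)\Delta_{\mu\nu}(\log x,x)\]
on the disk $|x-K|\leq K/2$, with the principal logarithm. On this disk \eqref{eq:minor} gives $|\Delta_{\mu\nu}|\leq e^{AP^3}$, so
\begin{equation}\label{eq:R}
|R_\nu|\leq PTK^T(2K)^Te^{AP^3}\leq K^{3T}.
\end{equation}
We expand $R_\nu=\sum_{j\geq0}c_{\nu j}\bigl(2(x-K)/K\bigr)^j$. The coefficients $c_{\nu j}$ depend linearly on $\Psi$, and $|c_{\nu j}|\leq K^{3T}$.

First, we make $R_\nu$ small for $\nu\in\mathcal F$. Let $J=\lceil5TL\rceil$. A disk of radius $K^{3T}$ can be partitioned into at most $K^{11T}$ sets of diameter at most $K^{-2T}$. This divides the vectors $(c_{\nu j})_{\nu\in\mathcal F,\,j<J}$ into at most $K^{11TJf}\leq K^{66LT^2f}$ classes. On the other hand, there are more than $K^{T^2\#\mathcal M}\geq K^{L^2T^2f}$ polynomials $\Psi$ with coefficients in $[0,K^T]$. Two of them lie in the same class, and from now on $\Psi\neq0$ denotes their difference. For $k\in[K,9K/8]$ we have $|2(k-K)/K|\leq1/4$, and hence
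\begin{equation}\label{eq:Rsmall}
|R_\nu(k)|\leq2K^{-2T}+2K^{3T}4^{-J}\leq4K^{-2T}\qquad(\nu\in\mathcal F).
\end{equation}

Second, we evaluate $\Psi$ at $k\in\mathcal K$. By \eqref{eq:cramer},
\[\Delta\Psi=\sum_{\nu\in\mathcal F}R_\nu\,\nu+\sum_{\nu\in\mathcal U}R_\nu E_\nu\]
at the point $(\log k,k,z(k))$. Since $N\geq AP^9\geq5TL$, the estimates \eqref{eq:values}, \eqref{eq:R} and \eqref{eq:Rsmall} yield
\[|\Delta(\log k,k)\,\Psi(k,z(k))|\leq Pe^{AP}\bigl(4K^{-2T}+K^{3T}e^{-N}\bigr)\leq e^{-T}.\]
If $k$ is not one of the exceptional integers of Lemma \ref{lem:small}, it follows that
\[|\Psi(k,z(k))|\leq e^{AP^6-AP^7}<e^{-AP}\leq|b_0|^{-D}.\]
But $b_0^D\Psi(k,z(k))$ is an integer, so $\Psi(k,z(k))=0$.

Finally, we multiply $\Psi$ by $\prod(x-k)$, the product being taken over the exceptional integers. The resulting polynomial is non-zero and vanishes at $(k,z(k))$ for every $k\in\mathcal K$. Its degree in $x$ is at most $T+5AP^4\leq AP^9$, and its coefficients are bounded by $K^T(2K)^{5AP^4}\leq e^{AP^9}$. This is the required relation.
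\end{proof}

\subsection{Proof of Theorem \ref{thm:count}}
It remains to apply Proposition \ref{prop:step} $n+1$ times.

\begin{proof}[Proof of Theorem \ref{thm:count}]
For $0\leq j\leq n+1$ we put $A_j=HP^{9j}$, $D_j=2^{-j}D_0$ and $\rho_j=\rho(A_j,D_j)$. Let $j\leq n$. The interval $(D_{j+1},D_j]$ contains at least $d$ integers, so one of them, say $D$, satisfies $\rho(A_j,D)-\rho(A_j,D-1)\leq\rho_j/d$. By Proposition \ref{prop:step},
\[\rho_{j+1}\leq\rho(A_{j+1},D)\leq L^2\rho_j/d.\]
Since $\rho_0\leq(2^{n+2}d)^n$, we obtain
\[\rho_{n+1}\leq2^{n(n+2)}L^{2n+2}/d<1.\]
Thus $1$ is the leading monomial of a relation of weight $A_{n+1}=N$. As $1$ is the smallest monomial, this relation is a non-zero polynomial in $x$ alone. It has degree at most $N$ and vanishes on $\mathcal K$, so $\#\mathcal K\leq N$.
\end{proof}

\section{Uniqueness for almost all $k$}
In this section, we combine the results of Sections 3 and 4.

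\begin{theorem}\label{thm:gap}
There is an absolute constant $C$ with the following property. For $K,Q\geq3$, all but at most $(\log K)^C(\log Q)^5$ integers $k\in[0,K]$ satisfy
\[|\log m_{k,t}-\log m_{k,t'}|>Q^{-(\log K)^C}\]
for all distinct labels $t,t'$ with denominators at most $Q$.
\end{theorem}

\begin{proof}
Let $c$ be the constant of Theorem \ref{thm:count} for $n=4$, and let $K_0$ be a large absolute constant. For $K_0\leq K_1\leq K$ we put
\[H=\log(K_1Q),\qquad N=H(\log K_1)^c,\qquad h=\lceil N\rceil.\]
Since $H\geq\log K_1$ is large, we have $2Q\leq e^H$ and $6h\leq12H^{c+1}\leq e^H$.

We call an integer $k\in[K_1,9K_1/8]$ \emph{bad} if $|\ell(t)-\ell(t')|\leq e^{-2N}$ for some distinct labels $t,t'$ with denominators at most $Q$. Note that $\ell(t)-\ell(t')=\log m_{k,t}-\log m_{k,t'}$. For such $k,t,t'$, Corollary \ref{cor:sum} shows that
\[b_0=|t|-|t'|\neq0.\]
By Corollary \ref{cor:linear}, we write $t=b_1s_1+b_2s_2$ and $t'=-b_3s_3-b_4s_4$, where $(s_1,s_2)$ and $(s_3,s_4)$ belong to $\mathcal P_h$. All of $b_0,\dots,b_4$ are at most $2Q$ in absolute value. Since the size is linear, $\sum_{j=1}^4b_j|s_j|=b_0$. Hence Corollaries \ref{cor:holo} and \ref{cor:linear} give
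\[\Bigl|b_0\log k+\sum_{j=1}^4b_ju_{s_j}(k)\Bigr|\leq e^{-2N}+84hQK_1^{1-h/2}\leq e^{-2N}+14e^{2H-5N}\leq e^{-N}.\]
Moreover, $|u_{s_j}|\leq6h\leq e^H$ on $\{|x|>20\}$.

There are at most $4h^4$ choices of $(s_1,\dots,s_4)$, and by Theorem \ref{thm:count} each of them accounts for at most $N$ values of $k$. So the interval $[K_1,9K_1/8]$ contains at most $64N^5$ bad integers.

Now $N\leq2(\log K)^{c+1}\log Q$, and $[K_0,K]$ is covered by $O(\log K)$ such intervals. Therefore, apart from $O((\log K)^{5c+6}(\log Q)^5)$ integers $k\in[0,K]$, all the differences in question exceed $Q^{-4(\log K)^{c+1}}$. Since $\log K\geq\log3>1$, the absolute constants can be absorbed into $C$.
\end{proof}

\begin{corollary}\label{cor:main}
Statements (1) and (2) of Theorem \ref{intro:main} hold.
\end{corollary}

\begin{proof}
Let $k\geq2$, and suppose that Conjecture \ref{conj} fails at $m\leq X$. Then $m=m_{k,t}=m_{k,t'}$ for distinct labels $t,t'$. By Lemma \ref{lem:growth},
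\[m_{k,t}\geq\frac{2k^{|t|}}{3k+3}\geq\frac{2^{|t|}}5.\]
So the denominators of $t$ and $t'$ are at most $\log_2(5X)\leq(\log X)^2$. Statement (1) follows from Theorem \ref{thm:gap} with $Q=(\log X)^2$, after enlarging $C$ to absorb the factor $2^5$ and the values $k=0,1$. Taking $X=\exp\exp(K^{1/5-\varepsilon})$ in (1), we obtain at most $K^{1-5\varepsilon}(\log K)^C$ exceptions for large $K$, and this proves (2).
\end{proof}

\section{Non-integral $k$}
In this section, we use Theorem \ref{thm:product} to study the dependence on the real parameter $k\geq2$.

\begin{theorem}\label{thm:mono}
For labels $t<t'$, the ratio $\log\lambda_t/\log\lambda_{t'}$ is strictly decreasing in $k\in[2,\infty)$. In particular, $m_{k,t}=m_{k,t'}$ holds for at most one real $k\geq2$.
\end{theorem}

To prove it, we put $c_1=w_1/\log\lambda_1$, and $c_r=|r|w_r/\log\lambda_1$ for labels $0<r<1$.

\begin{lemma}\label{lem:c}
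For every label $r\in(0,1]$, the function $c_r$ is strictly decreasing on $[2,\infty)$.
\end{lemma}

\begin{proof}
First, let $r=1$. We have $\log\lambda_1<2k$ and $(\log\lambda_1)'>(6k+8)/(3k^2+8k+8)$. By \eqref{eq:w1}, it suffices to check that $24k^2<0.23\,(k+1)(3k+2)(6k+8)$. This holds because
\[(k+1)(3k+2)(6k+8)>k^2(18k+54+52/k)\geq115k^2.\]

Next, we write $m_t=m_{k,t}$. For neighbors with $|r|<|s|$, \eqref{eq:sum} gives
\[\frac{m_{r+s}}{m_rm_s}=3k+3-\frac k{m_r}-\frac k{m_s}-\frac1{m_r}\cdot\frac{m_{s-r}}{m_s}.\]
This quantity is at least $1$ by Lemma \ref{lem:growth}. If $m_r$, $m_s$ and $m_s/m_{s-r}$ are non-decreasing and at least $1$, then its derivative is at least $3-1-1>0$. By induction, every $m_t$, and its quotient by $m_r$ for each parent $r$ of $t$, is non-decreasing and at least $1$. Every label in $(0,1)$ other than $1/2$ has a parent in $(0,1)$. Hence, for $0<r<1$, the quotient $y_r/y_{1/2}$ is non-decreasing and at least $1$.

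Now let $0<r<1$. Since $\lambda_1$ is increasing, it is enough to show that $w_r$ is decreasing. Regarding $w_r$ as a function of $k$ and $\tau=\tau_r$, we have
\begin{align*}
\frac{\partial w_r}{\partial k}&=\frac2{\tau+k}+\frac{2k}{\tau+k^2-2}\leq\frac{2k+2}{\tau+2},\\
-\frac{\partial w_r}{\partial\tau}&=\frac{2(k+2)}{(\tau-2)(\tau+k)}+\frac{k^2-4}{(\tau+2)(\tau+k^2-2)}\geq\frac{k^2+2k}{(\tau+2)(\tau+k^2-2)}.
\end{align*}
So it suffices to prove $(k^2+2k)\tau_r'>(2k+2)(\tau_r+k^2-2)$, that is,
\begin{equation}\label{eq:deriv}
(k^2+2k)y_r'-(2k+2)y_r>k^2+2k+(2k+2)(k^2-k-2).
\end{equation}
For $r=1/2$ we have $\tau_r=6k^3+24k^2+32k+15$, and the difference of the two sides is $6k^4+22k^3+14k^2-26k-26>0$. The right-hand side of \eqref{eq:deriv} is positive. Therefore the inequality persists when $y_{1/2}$ is multiplied by a non-decreasing function which is at least $1$. This proves \eqref{eq:deriv} for all $0<r<1$.
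\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mono}]
For $t=p/q$ we put $\xi_t=(q-p)/(q+p)$, which decreases from $1$ to $0$ as $t$ increases. Since $2\langle t,r\rangle=|t||r|(\xi_t-\xi_r)$, formula \eqref{eq:product} reads
\begin{equation}\label{eq:f}
\frac{2\log\lambda_t}{|t|\log\lambda_1}=f_k(\xi_t),\qquad f_k(\xi)=1+\sum_{0<r\leq1}c_r\max\{\xi-\xi_r,0\}.
\end{equation}
The function $f_k$ is Lipschitz, and for irrational $\xi\in(0,1)$ we have
\[\frac{f_k(\xi)}{f_k'(\xi)}=\xi+\frac{1-B}A,\qquad\text{where}\quad A=\sum_{\xi_r<\xi}c_r>0,\quad B=\sum_{\xi_r<\xi}c_r\xi_r.\]
Evaluating \eqref{eq:forms} for $t=0/1$ at the vector $(1,1)$, and using \eqref{eq:fan}, we get
\[\Bigl(1-\sum_{0<r<1}c_r\xi_r\Bigr)\log\lambda_1=\varphi_0^+(1,1)\geq\log y_1-3/k>0.\]
Hence $B<1$. By Lemma \ref{lem:c}, $A$ is strictly decreasing in $k$ and $B$ is non-increasing. So $f_k'(\xi)/f_k(\xi)$ is strictly decreasing in $k$. Integrating over $[\xi_{t'},\xi_t]$ gives the first assertion. The second follows because $m_{k,t}=m_{k,t'}$ is equivalent to $\lambda_t=\lambda_{t'}$.
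\end{proof}

\begin{corollary}\label{cor:real}
Let $\mathcal E$ be the set of real $k\geq2$ for which $t\mapsto m_{k,t}$ is not injective. The following statements hold:
\begin{itemize}
\item[(1)] every $k\in\mathcal E$ is algebraic and has no other real conjugate in $[2,\infty)$,
\item[(2)] the denominator of a rational $k\in\mathcal E$ has no prime factor $\geq5$,
\item[(3)] $\mathcal E$ is dense in $[2,\infty)$.
\end{itemize}
\end{corollary}

\begin{proof}
For $t\neq t'$, the integer polynomial $y_t-y_{t'}$ has at most one root in $[2,\infty)$ by Theorem \ref{thm:mono}. This proves (1).

By \eqref{eq:sum} we have $y_{r+s}=(y_r-x)y_s-xy_r-y_{s-r}$. Induction shows that $y_t$ has degree $|t|$, and that its leading coefficient has no prime factor other than $2$ and $3$. Suppose that a prime $\geq5$ divides the denominator of $k$, and let $v$ be the corresponding valuation. Then $v(y_t(k))=|t|v(k)$. So $m_{k,t}=m_{k,t'}$ implies $|t|=|t'|$, and then $t=t'$ by Corollary \ref{cor:sum}. This proves (2).

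Finally, let $2\leq k_1<k_2$. By Theorem \ref{thm:mono} and \eqref{eq:f}, we can choose $\kappa$ with
\[f_{k_2}(1)/f_{k_2}(0)<\kappa<f_{k_1}(1)/f_{k_1}(0).\]
We take $t=1/i$ and $t'=j/(j+1)$, where $i,j\to\infty$ in such a way that $|t'|/|t|\to\kappa$. Then $\xi_t\to1$ and $\xi_{t'}\to0$. By \eqref{eq:f}, eventually $\lambda_t>\lambda_{t'}$ at $k_1$ and $\lambda_t<\lambda_{t'}$ at $k_2$. Hence $\mathcal E$ meets $(k_1,k_2)$.
\end{proof}

\begin{example}
The numbers $m_{k,t}$ are pairwise distinct for $k=11/5$ and for $k=4+\sqrt2$.
\end{example}

\end{document}
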